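\documentclass{amsart}

\usepackage[centertags]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}
\newtheorem{exmpl}[thm]{Example}

\newcommand{\id}{\operatorname{id}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\TOP}{\mathrm{TOP}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}

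\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(}\theenumi\textup{)}}
\title{Diophantine Obstructions to Fibering Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Can one decide whether a map between closed simply connected manifolds is homotopic to a fiber bundle projection? We prove that no algorithm does so, even if the base and the homotopy type of the map are fixed and the map is known to fiber stably. This holds for topological bundles in codimension three, and for smooth bundles in every odd codimension at least three. The classification question is just as unruly: up to finite ambiguity, the integer zeros of any polynomial occur as the set of fiberings of a map.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Is there a procedure which decides whether a map $f\colon M\to B$ of closed manifolds can be deformed into a fiber bundle projection? Is there a usable description of all the ways of doing so? Over the circle, and in high dimensions, the first question was reduced to algebra by Browder-Levine \cite{BL} and Farrell \cite{Farrell}. For other base manifolds, Casson \cite{Casson} and Quinn \cite{Quinn} used surgery to study when $f$ is homotopic to the projection of a block bundle. Farrell-L\"uck-Steimle \cite{FLS} found torsion obstructions whose vanishing is necessary, but not sufficient, for an honest bundle.

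A complete answer over an arbitrary base is known for a weaker problem. Building on Dwyer-Weiss-Williams \cite{DWW}, Steimle \cite{Steimle} showed that two obstructions in higher algebraic $K$-theory determine whether $f$ fibers \emph{stably}, that is, after $M$ has been multiplied by a disk of large dimension. The stable fiberings, if there are any, are then parametrized by an abelian group. One would like a similar theory for the original problem, where no stabilization is allowed.

We show that there can be no effective theory of this kind, not even for simply connected manifolds. The original problem contains Hilbert's tenth problem.

To state the results, say that $f$ \emph{fibers topologically} if it is homotopic to the projection of a bundle of closed topological manifolds. Say that it \emph{fibers smoothly} if $M$ and $B$ are smooth and the bundle can be chosen smooth. The \emph{codimension} of $f$ is $\dim M-\dim B$. We consider two questions:
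\begin{itemize}
\item Fix a bundle $p\colon E\to B$. For which homotopy equivalences $h\colon M\to E$ does $p\circ h$ fiber?
\item Let $\mathrm{Fib}(f)$ be the set of topological bundle projections homotopic to $f$, where $q$ and $q'$ are identified if $q=q'\circ i$ for a homeomorphism $i$ of $M$ which is homotopic to the identity. What can this set look like?
\end{itemize}
A sequence of maps is called \emph{computable} if an algorithm produces a finite description of its $a$-th member on input $a\in\NN$; see Appendix \ref{sec:computability}.

\begin{thm}[Existence]\label{thm:existence}
Let $n\geq3$ be odd. Let $k\geq 7$ if $n=3$, and $k\geq 2n+5$ otherwise. For every recursively enumerable set $S\subset\NN$ there are a smooth bundle $p\colon E^{n+k}\to B^k$, with $E$ and $B$ closed and simply connected, and a computable sequence of homotopy equivalences $h_a\colon M_a\to E$ of closed smooth manifolds, such that the maps $f_a=p\circ h_a$ have the following properties.
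\begin{enumerate}
\item Every $f_a$ fibers stably.
\item The map $f_a$ fibers smoothly if and only if $a\in S$.
\item If $n=3$, then $f_a$ fibers topologically if and only if $a\in S$.
\end{enumerate}
\end{thm}

\begin{thm}[Classification]\label{thm:classification}
Let $k\geq 8$, let $L=L(3,1)$ be the three-dimensional lens space, and let $D\in\ZZ[w,z_1,\dots,z_e]$. There are a closed simply connected smooth $k$-manifold $B$ and a computable sequence of homotopy equivalences $h_a\colon M_a\to B\times L$ of closed smooth manifolds with the following property. If $f_a\colon M_a\to B$ is the first component of $h_a$, then there is a surjection
\[\mathrm{Fib}(f_a)\to\{z\in\ZZ^e\mid D(a,z)=0\}\]
all of whose fibers are finite.
\end{thm}

\begin{cor}\label{cor:undecidable}
\begin{enumerate}
\item There is a closed simply connected smooth $7$-manifold $B$ such that no algorithm decides whether a map from a closed simply connected smooth $10$-manifold to $B$ fibers. This holds both topologically and smoothly.
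\item Smooth fibering of closed simply connected manifolds is undecidable in every odd codimension $n\geq3$.
\item No algorithm decides whether $\mathrm{Fib}(f)$ is finite, even if $f$ is known to fiber, $B$ is simply connected and $\pi_1M\cong\ZZ/3$.
\end{enumerate}
\end{cor}

Without a restriction on fundamental groups, undecidability would follow at once from Novikov's theorem that spheres cannot be recognized. For closed simply connected manifolds of dimension at least five, however, homeomorphism and diffeomorphism are decidable by work of Nabutovsky-Weinberger \cite{NW}.

Hilbert's tenth problem has been used in topology before. \v{C}adek et al.\ \cite{CKMVW} encoded systems of quadratic equations in the attaching maps of a cell complex in order to show that the extension problem for maps is undecidable. Manin-Weinberger \cite{MW} proved undecidability results for immersions and embeddings from the fact that the top Pontryagin class of an oriented vector bundle of even rank is the square of its Euler class. We borrow both ideas. Pontryagin classes of the vertical tangent bundle appear as obstructions to fibering in \cite[\S 6]{Steimle}.

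The new point is the source of the unknowns. In odd codimension the Euler class of the vertical tangent bundle is torsion, so it cannot play this role. We show that a bundle whose fibers are homotopy lens spaces with fundamental group $\ZZ/3$ always has a nowhere vanishing vertical vector field. The Euler class of the complement of this field depends on the fibering, whereas its square depends only on the homotopy class of $f$. A surgery argument then shows that, for suitable $f$, the resulting quadratic equation is the only obstruction.

The obstruction is defined in section \ref{sec:definition}. In section \ref{sec:change} we construct the maps for which it is complete, and section \ref{sec:proofs} contains the proofs of the results stated above. Examples follow in section \ref{sec:examples}. Section \ref{sec:comparison} compares our obstruction with the earlier ones and explains why the phenomenon begins in codimension three. Our method does not settle the problem for closed manifolds in even codimension $n\geq4$, nor the topological problem in odd codimension $n\geq5$.

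\section{Definition of the obstruction}\label{sec:definition}

From now on $n=2m-1\geq3$. Let $C_3\subset U(1)$ be the group generated by $\omega=e^{2\pi i/3}$, and let $L=S^n/C_3$. For a Hermitian vector bundle $V$ of rank $m$ we write $L(V)=S(V)/C_3$; this is a bundle with fiber $L$. The total Pontryagin class $\pp=1+\pp_1+\dots$ is always taken with rational coefficients. Thus it is multiplicative, and it is defined for topological microbundles \cite{KS}.

In this section $q\colon M\to B$ is a bundle of closed manifolds over a closed simply connected manifold, with fibers homotopy equivalent to $L$. We assume that \emph{either $q$ is smooth or $n=3$}. In both cases the vertical tangent microbundle
\[M\xrightarrow{\Delta}M\times_BM\to M\]
underlies a preferred vector bundle $T_q$ of rank $n$. For $n=3$ this is because $O(3)\to\TOP(3)$ is a homotopy equivalence, by Hatcher's proof of the Smale conjecture \cite{Hatcher} and \cite[Essay V, \S5]{KS}. The tangent microbundle of $M$ is the sum of $T_q$ and the pull-back of that of $B$, so
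\begin{equation}\label{eq:pontryagin}
\pp(T_q)=\pp(M)\cdot q^*\pp(B)^{-1}.
\end{equation}

\begin{lem}\label{lem:field}
The bundle $T_q$ has a nowhere vanishing section. A generator of the first homology group of a fiber singles out a homotopy class of such sections.
\end{lem}

\begin{proof}
For $z\in M$ let $F_z$ be the fiber of $q$ through $z$. Let $\Sigma_z$ be its universal cover, realized as the space of homotopy classes of paths in $F_z$ starting at $z$. The $\Sigma_z$ are the fibers of a bundle $\Sigma\to M$, and the end point map $\Sigma\to M\times_BM$ is a threefold covering.

The preimage of the diagonal under this covering is the local system $z\mapsto\pi_1(F_z,z)=H_1(F_z)$. It is pulled back from $B$ and hence trivial. So it consists of three disjoint sections $s_0,s_1,s_2$ of $\Sigma$. Here $s_0$ is given by the constant paths, and $s_1$ by the chosen generator.

A neighborhood of $s_0$ in $\Sigma$ is a copy of the vertical tangent microbundle. Hence a small disk bundle of $T_q$ embeds fiberwise into $\Sigma- s_1$, with the zero section going to $s_0$. On its boundary we get a map of fiber bundles over $M$,
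\begin{equation}\label{eq:spherebundle}
S(T_q)\to\Sigma-(s_0\cup s_1).
\end{equation}
Each $\Sigma_z$ is a closed manifold homotopy equivalent to $S^n$, so $\Sigma_z-s_1(z)$ is acyclic. By excision, \eqref{eq:spherebundle} is a homology equivalence on fibers. As $n\geq3$, the fibers on both sides are simply connected. Therefore \eqref{eq:spherebundle} is a fiber homotopy equivalence. Its target has the section $s_2$.
\end{proof}

For linear sphere bundles this argument reduces to the familiar relation between Stiefel manifolds and configurations of three points on a sphere; compare \cite{FN}.

The bundle $T_q$ is orientable, since the fibers of $q$ are orientable and $B$ is simply connected. Fix an orientation and a generator as in Lemma \ref{lem:field}.

\begin{defn}
Use the section of Lemma \ref{lem:field} to write $T_q\cong\RR\oplus\zeta$. The \emph{Euler invariant} of $q$ is
\[y(q):=e(\zeta)\in H^{n-1}(M;\ZZ).\]
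\end{defn}

\begin{thm}\label{thm:obstruction}
In rational cohomology, $y(q)^2=\pp_{m-1}(TM-q^*TB)$.
\end{thm}

\begin{proof}
The bundle $\zeta$ is oriented of rank $2(m-1)$, so $e(\zeta)^2=\pp_{m-1}(\zeta)=\pp_{m-1}(T_q)$. Now apply \eqref{eq:pontryagin}.
\end{proof}

The right-hand side depends only on the homotopy class of $q$. So a map with homotopy fiber $L$ can be homotopic to a bundle as above only if this class is the square of an integral class.

\begin{lem}\label{lem:linear}
If $q$ is the projection $L(V)\to B$, then in rational cohomology
\[\pp(T_q)=q^*\pp(V),\qquad y(q)=\pm q^*c_{m-1}(V).\]
\end{lem}

\begin{proof}
We may compute on the covering space $S(V)$. There $T_q\oplus\RR$ becomes the pull-back of $V$, which gives the first formula. At a point $v\in S(V)$ the three sections in the proof of Lemma \ref{lem:field} are $v$, $\omega v$ and $\omega^2v$. Slide $s_2$ towards $s_0$ along the arc of the circle $U(1)\cdot v$ which misses $s_1$. This shows that the vector field is $v\mapsto\pm iv$. So $\zeta$ is the complex orthogonal complement of $v$ in $V$, and $e(\zeta)=\pm c_{m-1}(\zeta)=\pm c_{m-1}(V)$.
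\end{proof}

\section{Change of total space}\label{sec:change}

Let $h\colon E'\to E$ be a homotopy equivalence of compact smooth manifolds which restricts to a homotopy equivalence of the boundaries. We call this a homotopy equivalence of pairs. Write $\eta(h)\in[E,G/O]$ for its normal invariant, normalized so that the underlying stable vector bundle is $(h^{-1})^*TE'-TE$. We need three facts from surgery theory.

\begin{description}
\item[(S1)] Normal invariants commute with transverse pull-back. That is, let $v\colon E_1\to E$ be a smooth map from a compact manifold such that $v$ and $v\vert_{\partial E_1}$ are transverse to $h$. If the pulled-back map $v^*h$ is a homotopy equivalence of pairs, then $\eta(v^*h)=v^*\eta(h)$. The same holds for restriction to submanifolds of codimension zero. This follows from the description of normal invariants by transversality \cite[Chapter 2]{MM}.
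\item[(S2)] Suppose that $\dim E\geq6$, that $E$ and $\partial E$ are connected, that $\pi_1\partial E\to\pi_1E$ is an isomorphism, and that $\Wh(\pi_1E)=0$. If two homotopy equivalences of pairs $h,h'$ with target $E$ have the same normal invariant, then there is a diffeomorphism $\Phi$ with $h'\circ\Phi\simeq h$ as maps of pairs. This is the $\pi$-$\pi$-theorem \cite[Theorem 3.3]{Wall} combined with the $s$-cobordism theorem.
\item[(S3)] Suppose that $E$ is connected and oriented, of odd dimension at least five, with $\pi_1E\cong C_3$. Then every class in $[E/\partial E,G/O]$ is the relative normal invariant of a homotopy equivalence which is a diffeomorphism near the boundary. The reason is that the odd-dimensional surgery groups of $\ZZ[C_3]$ vanish \cite{Bak}.
\end{description}
Recall also that $\Wh(C_3)=0$.

\subsection{A universal example}

If $n=3$, let $P$ be a point and $W=0$. If $n\geq5$, let $P=\CC P^{2m-2}$ and $W=\calO(1)^{\oplus(m-2)}$. Put $t=c_1(\calO(1))\in H^2(P)$ and
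\[E_P:=L(\CC^2\oplus W).\]
This is a closed oriented manifold of odd dimension with fundamental group $C_3$. For $n=3$ it is just $L$.

Let $Y=\CC P^2$, with base point $y_0=[1:0:0]$ and generator $u=c_1(\calO(1))$. Let $c\colon Y\to S^4$ collapse $\CC P^1=S^2$, and let $\iota\in H^4(S^4)$ be the generator with $c^*\iota=u^2$. The map $\mu_d\colon Y\to Y$ which raises the homogeneous coordinates to the $d$-th power preserves $y_0$ and $S^2$, and satisfies $\mu_d^*u=du$.

\begin{lem}\label{lem:trivialization}
For some $K\geq1$ there is a smooth fiber homotopy equivalence
\[\varphi\colon L(\calO(K)\oplus\CC\oplus W)\to Y\times E_P\]
over $Y\times P$ which is the identity over $y_0\times P$. Here $\calO(K)$ is pulled back from $Y$ and trivialized at $y_0$.
\end{lem}

\begin{proof}
Identify $\CC^2$ with the quaternions so that complex scalars act from the left and $(0,1)$ corresponds to $1$. Let $\calG$ be the component of the identity in the space of $C_3$-equivariant maps $S^3\to S^3$ which fix $1$. Sending $\psi$ to $z\mapsto z^{-1}\psi(z)$ identifies $\calG$ with the component of the constant map in $\map_*(S^3/C_3,S^3)$. Now $S^3/C_3$ is a mod $3$ Moore space with a $3$-cell attached, and $\pi_i(S^3)$ is finite for $i>3$. Hence all homotopy groups of $\calG$ are finite.

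The circle $U(1)\oplus1$ lies in $\calG$. So the maps
\[\psi\circ(v\oplus1)\colon S(\calO(K)_y\oplus\CC)\to S^3,\]
with $y\in Y$, $\psi\in\calG$ and $v\colon\calO(K)_y\to\CC$ unitary, form a bundle $\calG_K\to Y$ with fiber $\calG$. We have $\mu_d^*\calG_K\cong\calG_{dK}$.

We look for a section which is the identity at $y_0$. For $K=1$, the obstruction to finding it over $S^2$ lies in the finite group $H^2(Y;\pi_1\calG)$. It vanishes after pulling back along a suitable $\mu_d$. The obstruction to extending the resulting section over the $4$-cell lies in the finite group $H^4(Y;\pi_3\calG)$, and a second pull-back kills it.

Thus for some $K$ we have a map $S(\calO(K)\oplus\CC)\to Y\times S^3$ over $Y$ which is an equivariant homotopy equivalence on each fiber. Form the fiberwise join with the identity of $S(W)$, divide by $C_3$, and approximate by a smooth map.
\end{proof}

For a pointed finite complex $X$ put
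\[\calN(X):=[X\wedge(E_P)_+,G/O]_*.\]
As $G/O$ is an infinite loop space, this is a finitely generated abelian group, and $\calN$ takes cofiber sequences to exact sequences. Since $E_P$ is a retract of $X\times E_P$, we may identify $\calN(X)$ with the subgroup of those classes in $[X\times E_P,G/O]$ which vanish over the base point of $X$.

\begin{prop}\label{prop:universal}
The number $K$ and the map $\varphi$ of Lemma \ref{lem:trivialization} can be chosen so that the following holds. There is a smooth homotopy equivalence
\[g\colon Q\to D^4\times E_P,\]
which is a diffeomorphism near the boundary, whose relative normal invariant $\gamma\in\calN(S^4)$ satisfies
\[\eta(\varphi)=c^*\gamma,\qquad\pp(\gamma)=1+K^2\iota.\]
\end{prop}

\begin{proof}
By (S1), the class $\eta(\varphi)$ lies in $\calN(Y)$. By Lemma \ref{lem:linear}, its Pontryagin class is $\pp(\calO(K))=1+K^2u^2$. In particular its restriction to $\calN(S^2)$ has trivial Pontryagin class. The map $G/O\to BO$ is a rational equivalence, so this restriction has finite order, say $d$.

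The map $\mu_d$ acts on $\calN(S^2)$ as multiplication by $d$. Replace $\varphi$ by its pull-back along $\mu_d$, and $K$ by $dK$. By (S1), $\eta(\varphi)$ now restricts to zero in $\calN(S^2)$. The exact sequence
\[\calN(S^4)\xrightarrow{c^*}\calN(Y)\to\calN(S^2)\]
provides a class $\gamma$ with $c^*\gamma=\eta(\varphi)$. Since $c\times\id_{E_P}$ is injective in rational cohomology, $\pp(\gamma)=1+K^2\iota$. Finally, (S3) applied to $D^4\times E_P$ yields $g$.
\end{proof}

We fix these choices. It will be important that \emph{$K$ depends only on $n$}.

\subsection{The manifolds}

Let $A_1,\dots,A_s$ be symmetric integral $r\times r$-matrices. By a classical result of Whitehead \cite{Whitehead}, such matrices correspond to the elements of $\pi_3(\bigvee_rS^2)$ in such a way that the following holds. The complex
\[X=\Big(\bigvee_rS^2\Big)\cup_{A_1}e^4\cup\dots\cup_{A_s}e^4\]
has $H^2(X;\ZZ)=\ZZ^r$ and $H^4(X;\ZZ)=\ZZ^s$, and its cup square is
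\begin{equation}\label{eq:square}
x^2=(x^TA_1x,\dots,x^TA_sx).
\end{equation}

We thicken $X$ to a $7$-manifold $N_7$. Start from a boundary connected sum of $r$ copies of $S^2\times D^5$. The attaching maps lift to its boundary, which is a simply connected $6$-manifold with $H_3=0$. By the Whitney trick they are represented there by disjoint embedded $3$-spheres. These have trivial normal bundles because $\pi_2SO(3)=0$. Attaching $4$-handles along them gives $N_7\simeq X$.

For $i\geq1$ put $N=N_7\times D^i$. It consists of a $0$-handle $N_0$, some $2$-handles, and $s$ handles $D^4\times D^l$ of index four, where $l=i+3$. The pair $(N,\partial N)$ is $(l-1)$-connected; in particular $\partial N$ is simply connected. A point $*\in\partial D^i$ gives a copy $N_7\times *\simeq X$ inside $\partial N$. We put
\[k:=i+6+\dim P.\]
As $i$ varies, this takes exactly the values allowed in Theorem \ref{thm:existence}.

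\begin{constr}\label{constr:bundle}
We define a smooth bundle $\bar p\colon\bar E\to\bar B$ with fiber $L$ and $\dim\bar B=k+1$, in two versions.

In the \emph{product case}, $\bar p$ is the projection $N\times E_P\to N\times P$.

For the \emph{simply connected case}, let $U(1)\cong U(1)/C_3$ act on $L$, and consider the $L$-bundle over $S^2$ associated to the Hopf bundle. Its total space is simply connected, because the orbits of the action generate $\pi_1L$. Pull it back to $S^2\times D^{k-1}$, and form the boundary connected sum with the bundle of the product case. The sum is taken along a disk in $(N_0\cap\partial N)\times P$ which misses $N_7\times*\times P$.

In either case let $p\colon E\to B$ be the restriction of $\bar p$ to $B=\partial\bar B$. The closed $k$-manifold $B$ is simply connected. The map $\pi_1E\to\pi_1\bar E$ is an isomorphism. Both groups are $C_3$ in the product case and trivial in the simply connected case.
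\end{constr}

\begin{constr}\label{constr:structure}
Let $b=(b_1,\dots,b_s)\in\NN^s\subset H^4(X;\ZZ)$. In the interior of the core of the $j$-th $4$-handle of $N$ choose $b_j$ disjoint, positively oriented $4$-disks. Each of them determines a copy of $D^4\times D^l\times E_P$ in $\bar E$. Replace each of these copies by $Q\times D^l$, gluing by means of $g$. We obtain a smooth manifold $\bar M_b$ and a homotopy equivalence of pairs $\bar h_b\colon\bar M_b\to\bar E$. Let
\[h_b\colon M_b\to E\]
be its restriction to the boundary, and put $f_b=p\circ h_b$.

A constant unit vector in $\CC^2$ defines a section of $E_P\to P$. Together with the inclusion $N_7\times*\subset\partial N$ it gives a map $X\times P\to E$. Let
\[\sigma\colon X\times P\to M_b\]
be the composite of this map with a homotopy inverse of $h_b$.
\end{constr}

By Hopf's theorem we may identify $H^4(X;\ZZ)$ with $[X,S^4]$. Then
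\begin{equation}\label{eq:normalinvariant}
\eta(\bar h_b)\vert_{N\times E_P}=b^*\gamma\in\calN(X).
\end{equation}
Indeed, extend $g$ by the identity to a homotopy equivalence with target $S^4\times E_P$; its normal invariant is $\gamma$. Over $N\times E_P$, the map $\bar h_b$ is the transverse pull-back of this extension along the Pontryagin-Thom map $N\to S^4$ of the chosen copies of $D^4\times D^l$. That map represents $b$, so \eqref{eq:normalinvariant} follows from (S1).

\begin{thm}[Change of total space]\label{thm:change}
The following holds in both versions of Construction \ref{constr:bundle}.
\begin{enumerate}
\item If $b=x^2$ for some $x\in H^2(X;\ZZ)$, then $f_b$ is homotopic to a smooth bundle projection $q_x$.
\item Let $q\simeq f_b$ be a smooth bundle projection, or let $n=3$ and let $q\simeq f_b$ be a topological one. Then the coefficient $y_1\in H^2(X;\ZZ)$ of $t^{m-2}$ in $\sigma^*y(q)$ satisfies
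\[y_1^2=K^2b.\]
\end{enumerate}
\end{thm}

\begin{proof}
(i) Represent $x$ by a smooth map $x\colon N\to Y$ which sends $N_0$ to $y_0$. Pull back the source of $\varphi$ along $x\times\id_P$. This gives the smooth bundle
\[L(x^*\calO(K)\oplus\CC\oplus W)\to N\times P\]
together with a fiber homotopy equivalence to $N\times E_P$, which is the identity over $N_0\times P$. In the simply connected case, extend both over the second summand of $\bar B$ by the identity. We get a smooth bundle $\bar p_x\colon\bar E_x\to\bar B$ and a fiber homotopy equivalence $\bar\varphi_x\colon\bar E_x\to\bar E$.

We claim that $\eta(\bar\varphi_x)=\eta(\bar h_b)$. The composite $c\circ x$ represents $x^2=b$. So (S1) and Proposition \ref{prop:universal} give
\[\eta(\bar\varphi_x)\vert_{N\times E_P}=x^*c^*\gamma=b^*\gamma.\]
By \eqref{eq:normalinvariant} this proves the claim in the product case.

In the simply connected case, let $\bar E_0\subset\bar E$ be the part lying over the union of $N_0\times P$ and the second summand. Both maps are the identity over $\bar E_0$. Since
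\[\bar E/\bar E_0\simeq X\wedge(E_P)_+,\]
the difference of the two normal invariants comes from $\calN(X)$. It vanishes on $N\times E_P$, and $\calN(X)$ injects into $[N\times E_P,G/O]$. Hence it is zero.

By (S2) there is a diffeomorphism $\Phi\colon\bar M_b\to\bar E_x$ with $\bar\varphi_x\circ\Phi\simeq\bar h_b$ as maps of pairs. The restriction of $\bar p_x\circ\Phi$ to the boundary is a smooth bundle projection $q_x\colon M_b\to B$ homotopic to $f_b$.

(ii) The fibers of $q$ are homotopy equivalent to the homotopy fiber of $f_b$, which is $L$. So section \ref{sec:definition} applies. By \eqref{eq:pontryagin} and the normalization of $\eta$,
\[\pp(T_q)=h_b^*\big(\pp(T_p)\cdot\pp(\eta(\bar h_b))\vert_E\big).\]
Pull this back along $\sigma$. Using Lemma \ref{lem:linear}, equation \eqref{eq:normalinvariant} and Proposition \ref{prop:universal}, we find
\[\sigma^*\pp(T_q)=(1+t^2)^{m-2}(1+K^2b).\]
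Hence Theorem \ref{thm:obstruction} gives
\begin{equation}\label{eq:main}
(\sigma^*y(q))^2=K^2b\,t^{2m-4}\in H^{4m-4}(X\times P;\QQ).
\end{equation}
If $n=3$, then $P$ is a point and $\sigma^*y(q)=y_1$, so this is the assertion. If $n\geq5$, write
\[\sigma^*y(q)=y'\,t^{m-1}+y_1\,t^{m-2}+y''\,t^{m-3}\]
with $y'\in H^0(X;\ZZ)$ and $y''\in H^4(X;\ZZ)$. Restricting \eqref{eq:main} to $P$ gives $(y')^2t^{2m-2}=0$, so $y'=0$. As $X$ is four-dimensional, the left-hand side of \eqref{eq:main} then equals $y_1^2\,t^{2m-4}$. The assertion follows, since $H^4(X;\ZZ)$ is free.
\end{proof}

\section{Proof of Theorems \ref{thm:existence} and \ref{thm:classification}}\label{sec:proofs}

There is a gap between the two halves of Theorem \ref{thm:change}. An integral solution of $x^2=b$ yields a fibering, but a fibering yields only a solution with denominator $K$. As $K$ is known before $X$ is chosen, we can close the gap by our choice of equations.

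\begin{lem}\label{lem:diophantine}
Let $D\in\ZZ[w,z_1,\dots,z_e]$ and $K\geq1$. There are symmetric integral $r\times r$-matrices $A_1,\dots,A_s$ with the following property. For $a\in\NN$ put $b(a)=(2,2a,0,\dots,0)$. Then every solution $x\in\frac1K\ZZ^r$ of
\[x^TA_jx=b(a)_j\qquad(j=1,\dots,s)\]
is integral. Moreover, the pairs $\pm x$ of such solutions are in bijection with the solutions $z\in\ZZ^e$ of $D(a,z)=0$.
\end{lem}

\begin{proof}
Choose $\delta\geq\deg D$ with $2^\delta>K$, and write $D=\sum c_\nu\nu$ as a sum of monomials. Take one variable $x_\nu$ for each monomial $\nu$ in $w,z_1,\dots,z_e$ of degree at most $\delta$, including the monomial $1$. Consider the equations
\[x_1^2=1,\qquad x_1x_w=a,\qquad x_1\sum_\nu c_\nu x_\nu=0,\]
\[x_\nu x_{\nu'}-x_1x_{\nu\nu'}=0\qquad(\deg\nu\nu'\leq\delta).\]
After multiplication by $2$ they have the required form.

In a rational solution we have $x_1=\varepsilon\in\{\pm1\}$ and $x_w=\varepsilon a$. Put $z_i=\varepsilon x_{z_i}$. By induction on the degree, the equations in the second line say that $x_\nu=\varepsilon\,\nu(a,z)$ for all $\nu$. The remaining equation says that $D(a,z)=0$. If $Kx$ is integral, then $Kz_i^\delta\in\ZZ$, so the $\delta$-th power of the denominator of $z_i$ divides $K$. As $2^\delta>K$, this forces $z_i\in\ZZ$. Conversely, each integral zero $z$ gives the two solutions $x_\nu=\pm\nu(a,z)$.
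\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Davis}, there is a polynomial $D\in\ZZ[w,z_1,\dots,z_e]$ such that $a\in S$ if and only if $D(a,z)=0$ has an integral solution. Apply Lemma \ref{lem:diophantine} to $D$ and the number $K$ of Proposition \ref{prop:universal}. With the resulting matrices, carry out the simply connected case of Construction \ref{constr:bundle}. Let $h_a$ and $f_a$ be the maps of Construction \ref{constr:structure} for $b=b(a)$. The sequence is computable by Appendix \ref{sec:computability}.

By \cite[Theorem 4.1]{Steimle}, the composite of a bundle projection with a simple homotopy equivalence fibers stably. Since $\Wh(\pi_1E)=0$, this proves (i).

If $a\in S$, then $b(a)$ is a square in $H^*(X;\ZZ)$ by \eqref{eq:square} and Lemma \ref{lem:diophantine}. So $f_a$ fibers smoothly by Theorem \ref{thm:change}(i), and hence also topologically.

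Conversely, suppose that $f_a$ fibers smoothly, or that $n=3$ and $f_a$ fibers topologically. By Theorem \ref{thm:change}(ii), the vector $x=y_1/K\in\frac1K\ZZ^r$ satisfies $x^2=b(a)$. By Lemma \ref{lem:diophantine}, the equation $D(a,z)=0$ has an integral solution, so $a\in S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
Let $n=3$. Apply Lemma \ref{lem:diophantine} to $D$, and use the product case of Construction \ref{constr:bundle}. Then $B=\partial N$ and $E=B\times L$. Fix $a$, and write $h\colon M\to B\times L$ and $f$ for the maps belonging to $b(a)$. Since $k\geq8$, the pair $(N,B)$ is $4$-connected. So $H^2(B;\ZZ)=H^2(X;\ZZ)$ and $H^3(B;\ZZ)=0$.

Fix orientations of $M$ and $B$, and a generator of $\pi_1M\cong C_3$. For every bundle projection $q\simeq f$ these determine the choices in the definition of $y(q)$. A homeomorphism homotopic to the identity preserves them, so $y(q)$ depends only on the class of $q$ in $\mathrm{Fib}(f)$. By Theorem \ref{thm:change}(ii) and Lemma \ref{lem:diophantine}, the pair $\pm\sigma^*y(q)/K$ corresponds to an integral zero $\Theta(q)$ of $D(a,-)$. This defines a map
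\[\Theta\colon\mathrm{Fib}(f)\to\{z\in\ZZ^e\mid D(a,z)=0\}.\]
If $x^2=b(a)$, then $q_x$ is isomorphic to the bundle $L(x^*\calO(K)\oplus\CC)$. By Lemma \ref{lem:linear} we have $\sigma^*y(q_x)=\pm Kx$. Thus $\Theta$ is surjective.

It remains to show that the fibers of $\Theta$ are finite. Fix $z$, let $\pm x$ be the corresponding solutions, and let $q$ be a bundle projection with $\Theta(q)=z$.

We first show that there are only finitely many possibilities for the isomorphism class of $q$. By Perelman's theorem \cite{MT}, the fibers of $q$ are homeomorphic to $L$. The inclusion of the isometry group of $L$ into its homeomorphism group is a homotopy equivalence \cite{HKMR,Hatcher}. The identity component of the isometry group is $U(2)/C_3$, and $B$ is simply connected, so the structure group of $q$ reduces to $U(2)/C_3$. The obstruction to lifting it to $U(2)$ lies in $H^2(B;C_3)=\Hom(\pi_2B,C_3)$. It is the boundary map $\pi_2B\to\pi_1L$, which vanishes because $\pi_1M\cong C_3$. Hence $q$ is isomorphic to $L(V)\to B$ for a complex vector bundle $V$ of rank two.

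The map $q^*$ is injective in rational cohomology, since $h$ is a homotopy equivalence. The class $c_2(V)$ vanishes on $S(V)$, so it is rationally zero. By Lemma \ref{lem:linear}, $c_1(V)=\pm Kx$. Over a finite complex, only finitely many complex vector bundles of rank two have prescribed rational Chern classes. This proves the first finiteness statement.

Next, each such bundle has only finitely many fiber homotopy classes of fiber homotopy equivalences to $B\times L$. Indeed, any two differ by an element of $[B,G(L)]$, where $G(L)$ is the monoid of self-equivalences of $L$. This monoid has finitely many components. The identity component is covered by a component of the space of $C_3$-equivariant self-maps of $S^3$. As in the proof of Lemma \ref{lem:trivialization}, the latter is homeomorphic to $S^3\times\calG$. So $\pi_iG(L)$ is finite for $i\neq3$ and finitely generated for $i=3$. Since $H^3(B;\QQ)=0$, obstruction theory shows that $[B,G(L)]$ is finite.

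Now let $h_L\colon M\to L$ be the second component of $h$. The map
\[\phi_q=(q,h_L)\colon M\to B\times L\]
is homotopic to $h$, and so it is a fiber homotopy equivalence. By the above, the pairs $(q,\phi_q)$ with $\Theta(q)=z$ fall into finitely many isomorphism classes. If $(q,\phi_q)$ and $(q',\phi_{q'})$ are isomorphic, there is a homeomorphism $i$ of $M$ with $q=q'\circ i$ and $\phi_{q'}\circ i\simeq\phi_q$. Then $h\circ i\simeq h$, so $i\simeq\id$. Thus $q$ and $q'$ define the same element of $\mathrm{Fib}(f)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:undecidable}]
Let $S$ be recursively enumerable but not recursive. Parts (i) and (ii) follow by applying Theorem \ref{thm:existence} to $S$. For (iii), let $D$ be a polynomial defining $S$, and apply Theorem \ref{thm:classification} to
\[D'(w,z_0,z_1,\dots,z_e)=(z_0^2+z_1^2+\dots+z_e^2)\cdot D(w,z_1,\dots,z_e).\]
The origin is always a zero of $D'(a,-)$, so every $f_a$ fibers. If $a\notin S$ there is no other integral zero, and if $a\in S$ there are infinitely many.
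\end{proof}

\section{Examples}\label{sec:examples}

\begin{exmpl}[Perfect squares]
Take $r=s=1$ and $A_1=(1)$, so that $X\simeq\CC P^2$. Here $K^2b$ is a square only if $b$ is, so Theorem \ref{thm:change} is sharp as it stands. For $n=3$ and $k=7$ we get homotopy equivalent, closed, simply connected $10$-manifolds $M_0,M_1,M_2,\dots$, with maps $f_b$ to a fixed $7$-manifold. The normal invariants of the $h_b$ form an arithmetic progression. The map $f_b$ fibers, smoothly or topologically, precisely when $b$ is a perfect square.
\end{exmpl}

\begin{exmpl}[Unprovability]
Let $S$ be non-recursive in Theorem \ref{thm:existence}, and consider any sound, effectively axiomatized theory in which these statements can be expressed. The set of those $a$ for which the theory proves that $f_a$ does not fiber is recursively enumerable. It is therefore a proper subset of $\NN-S$. So some $f_a$ does not fiber, although the theory cannot prove this.
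\end{exmpl}

\begin{exmpl}[Stabilizations]
Let $n=3$. For each $a$ there is a least number $d(a)$ such that the composite $M_a\times D^{d(a)}\to M_a\to B$ is homotopic to a bundle of compact topological manifolds. We have $d(a)=0$ if and only if $a\in S$. Thus the number of stabilizations needed to fiber a stably fibering map is not computable.
\end{exmpl}

\begin{exmpl}[Manifolds with boundary]
If $M_a\times[0,1]\to B$ is homotopic to a bundle of compact manifolds, then restriction to a boundary component shows that $f_a$ fibers. The converse is clear. So for compact simply connected manifolds with boundary, smooth fibering is undecidable in every codimension at least three. Topological fibering is undecidable in codimensions three and four.
\end{exmpl}

\section{Comparison with the earlier obstructions}\label{sec:comparison}

The maps of Theorem \ref{thm:existence} fiber stably, so both obstructions of \cite{Steimle} vanish for them. The obstructions of \cite{FLS} vanish as well, because $\Wh(\pi_1M_a)=0$. In the language of \cite[\S3]{Steimle}, the structures which fiber form the image of the geometric assembly map
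\[\pi_0\calS_n(p)\to\pi_0\calS_{n+k}(E).\]
For $n=3$, Theorem \ref{thm:existence} says that this image can meet an arithmetic progression of structures in any prescribed recursively enumerable set. After stabilization the whole progression lies in the image.

For $n=3$ the obstructions to block fibering vanish too. The $s$-cobordism theorem gives a diffeomorphism $Q\cong D^4\times L$ which agrees with $g$ over one hemisphere of $\partial D^4$. Choose a cell decomposition of $B$ in which each modified region $D^4\times S^{l-1}$ is a product subcomplex, with the two hemispheres of $\partial D^4$ as cells. Then $M_b$ is a block bundle over this decomposition.

\begin{rem}[Low codimension]
Suppose that $p\colon E\to B$ has codimension $n\leq2$ and that $E$ and $B$ are simply connected. Then the fiber $F$ has abelian fundamental group, so it is a point, $S^1$, $T^2$, $S^2$ or $\RR P^2$. In the first three cases the homeomorphism group of $F$ is homotopy equivalent to the monoid of self-equivalences. In the last two, both have finitely many components, and both identity components are rationally equivalent to $SO(3)$. So the structure space of $F$ has finite homotopy groups, and $\pi_0\calS_n(p)$ is finite by obstruction theory. Thus only finitely many structures on $E$ fiber, and Theorem \ref{thm:existence} has no analogue below codimension three.
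\end{rem}

\begin{rem}[Topological bundles of higher codimension]
The proof of Lemma \ref{lem:field} gives a section of the vertical tangent spherical fibration of a topological bundle for every odd $n\geq3$. What is missing for $n\geq5$ is the relation between Euler and Pontryagin classes. Contrary to the conjecture recorded in \cite[\S6]{Steimle}, the relations familiar from vector bundles fail for topological Euclidean bundles, by work of Weiss \cite{Weiss} and Galatius and Randal-Williams \cite{GRW}; see also \cite{KK}. We do not know whether topological fibering of closed simply connected manifolds is decidable in any fixed codimension $n\geq4$.
\end{rem}

\appendix

\section{Computability of the construction}\label{sec:computability}

We describe a manifold by a triangulation, and a map by a simplicial map. A smooth structure is described by a finite compatible atlas with semialgebraic $C^1$ transition maps; compare \cite[\S2]{MW}. The choice of format is immaterial, since the only operation we need is gluing along fixed collars.

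Fix $n$, $k$ and $D$. Then $K$, $Q$, $X$ and the bundle $p\colon E\to B$ are fixed, and only the second coordinate of $b(a)=(2,2a,0,\dots,0)$ varies with $a$. In the interior of the core of the second $4$-handle of $N$ choose a spherical shell $S^3\times[0,1]$. It determines a collar $H\times[0,1]\subset E$ of the closed hypersurface
\[H=S^3\times S^{l-1}\times E_P.\]
Choose a $4$-disk inside the shell, and let $C$ be the result of modifying $H\times[0,1]$ over this disk as in Construction \ref{constr:structure}. This is a cobordism from $H$ to $H$. It comes with a map $C\to H\times[0,1]\to H$ which is the identity on both ends.

For $a>0$, divide the shell into $2a$ concentric layers, and use one copy of the chosen disk in each layer in Construction \ref{constr:structure}. Then $M_a$ is obtained by cutting $M_0$ along $H$ and inserting $2a$ copies of $C$. After collapsing the collar $H\times[0,1]\subset E$ onto $H$, which does not change homotopy classes, the map $h_a$ is given by one fixed map on the cut-open manifold $M_0$ and by the fixed map $C\to H\subset E$ on each copy of $C$.

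The cut-open manifold, the cobordism $C$, their collars and these maps make up a finite amount of data which does not depend on $a$. An algorithm containing these data computes $M_a$, $h_a$ and $f_a$ from $a$.

\end{document}
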